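\documentstyle[aps]{revtex}

\draft

\begin{document}
\title{Spin rotation and oscillation of trapped nuclei in a charged high energy beam:
the zero-angle amplitude that is measured and the limiting accuracy of its measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurement of the zero-angle scattering amplitude by means of trapped spins exposed to a stored beam is considered.
The effective potential energy of a trapped nucleus is derived in the eikonal approximation for any spin and any trap depth, to all orders in the unscreened Coulomb interaction.
Electromagnetic terms absent from the original proposal are shown to be comparable with the deuteron signal.
For a shallow trap the best possible accuracy is found exactly.
At integrated luminosity $L$, the errors of the real and imaginary parts of any spin-dependent amplitude obey $\Delta_R^{-2}+\Delta_I^{-2}\le 4\kappa^2L$, where $\kappa$ is expressed through the operator of the loss cross-section.
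No entanglement or feedback overcomes this limit, and one nucleus at a time, assisted by one spin outside the beam, approaches it arbitrarily closely.
For the real part, the limit requires about 40 times less luminosity than ideal counting in the Coulomb-nuclear interference region.
\end{abstract}

\section{Introduction}

Tests of dispersion relations with polarized beams need both parts of the spin-dependent forward amplitude.
The imaginary part follows from total cross-sections.
The real part is usually inferred from Coulomb-nuclear interference at small angles \cite{Bethe}.

Refraction offers a more direct way.
Neutron spin precession in a polarized target was predicted in \cite{BP}, and deuteron spin oscillation in an unpolarized one in \cite{B92}; see \cite{B26} for a recent review.
Baryshevsky \cite{B02} proposed to observe these effects on particles held in a trap through which a stored beam passes.
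He obtained the effective potential energy ($\hbar=c=1$, $e^2=\alpha$)
\begin{equation}
\hat U=-j\,\frac{2\pi}{k}\hat f(0),
\label{old}
\end{equation}
where $j$ is the beam flux density and $k$ is the wave number, and estimated that a rotation of about one radian could be reached.

Two questions were left open.
First, $f(0)$ does not exist for two charges, and the Coulomb terms were omitted in \cite{B02}.
Second, the collisions that rotate the spins also empty the trap, so the rotation angle alone does not determine the accuracy.

For transmission experiments the first question is answered by the generalized optical theorem \cite{HT}.
Kinetic equations for the spin of a beam in neutral matter were studied in \cite{NP,BS}.
The closest work \cite{BS} showed that the Coulomb correction to deuteron spin rotation depends on the detector acceptance.
It uses the Born approximation for the Coulomb amplitude and neglects its spin dependence.
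Coulomb corrections in the eikonal theory of the deuteron were calculated in \cite{FV,BR}.

The second question belongs to the theory of phase measurement with losses.
General bounds are known \cite{FI}, and are attained by error correction combined with squeezed states of many probes \cite{ZJ}.
Free evolution of a single probe yields $0.65$ of the limiting information per dose \cite{Birchall}.
Koppell and Kasevich \cite{KK} reached the limit without entanglement for a scalar phase measured against a lossless reference arm.
Joint measurement of phase and loss was studied in \cite{Crowley}, and two-level probes with monitored loss in \cite{ARG}.
A nucleus requires more than the scalar theory.
Its amplitude is a complex matrix, the wanted term need not commute with the loss, and the spin-independent phase is unknown.

Here both questions are answered for arbitrary spin.
Equation (\ref{old}) is replaced by (\ref{U}), (\ref{a}).
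The exact boundary of the attainable errors is given by (\ref{limit}), and it is reached with only two spins in use at any time.
To our knowledge these results are new.

Section II derives the effective potential energy.
Sections III and IV apply it to the proton and the deuteron.
Section V establishes the limit of accuracy.
Section VI shows how to reach it and gives estimates.

\section{Effective potential energy of a nucleus in a trap of finite depth}

Let a nucleus of mass $M$, charge $Ze$ and spin $S$ be held in a trap of depth $W$.
Particles of charge $Z_be$ move along the $z$ axis with velocity $\beta$ and Lorentz factor $\gamma$.
Put $\eta=ZZ_b\alpha/\beta$ and $q_0=\sqrt{2MW}$.
We make three assumptions.

(a) Beam particles arrive independently, and each passage is described by an eikonal matrix $\hat{\cal S}({\bf r})$, where ${\bf r}$ is the transverse separation.

(b) The nucleus is lost in an inelastic collision, or if its recoil momentum exceeds $q_0$, which is large compared with its initial momentum spread.
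Otherwise cooling restores its state of motion without acting on the spin.

(c) The flux density equals a constant $j$ in a region containing the nucleus and all passages close enough to eject it.
Elsewhere the profile $j({\bf r})$, averaged over the position of the nucleus, is arbitrary, with finite total current.

Let us separate the Coulomb phase of two point charges:
\begin{equation}
\hat{\cal S}({\bf r})=C(r)[1-\hat\Gamma({\bf r})],\qquad C(r)=r^{2i\eta}.
\end{equation}
This defines $\hat\Gamma$; the unit of length in $C$ drops out below.
The Fourier transform of $\hat{\cal S}$ is $\hat F=F_C-\hat F_\Gamma$, where $\hat F_\Gamma$ is the transform of $C\hat\Gamma$ and, for $q\ne0$,
\begin{equation}
F_C(q)=-\frac{4\pi i\eta}{q^2}\left(\frac2q\right)^{2i\eta}e^{2i\zeta},
\qquad \zeta=\arg\Gamma_E(1+i\eta).
\label{FC}
\end{equation}
Here $\Gamma_E$ is Euler's function.

The spin density matrix $\hat\rho$ of the nuclei remaining in the trap is found by summing over all elastic passages and subtracting those that eject the nucleus.
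By (c), the impact parameter in the second sum may be integrated over the whole plane, which makes that sum diagonal in ${\bf q}$.
Thus
\begin{equation}
\frac{d\hat\rho}{dt}=\int d^2r\,j({\bf r})\,[\hat{\cal S}\hat\rho\hat{\cal S}^\dagger-\hat\rho]
-j\int_{q>q_0}\frac{d^2q}{(2\pi)^2}\,\hat F\hat\rho\hat F^\dagger .
\label{start}
\end{equation}
A trace over the spin of the beam particle is implied, and the fields of the trap itself are not written.
The factor $C$ cancels in the first integral, and the second excludes $q=0$.
No screening radius is therefore needed.

The term $|F_C|^2$ gives the ejection cross-section $\sigma_C=4\pi\eta^2/q_0^2$.
In the interference term we insert (\ref{FC}) and integrate over the direction of ${\bf q}$:
\begin{equation}
\int_{q>q_0}\frac{d^2q}{(2\pi)^2}F_C^*\hat F_\Gamma=\int d^2r\,[1-K(r)]\,\hat\Gamma({\bf r}),
\end{equation}
\begin{equation}
1-K(r)=2i\eta\,e^{i\delta(r)}\int_1^\infty v^{2i\eta-1}J_0(q_0rv)\,dv,
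\qquad \delta(r)=2\eta\ln\frac{q_0r}{2}-2\zeta .
\label{K1}
\end{equation}
At large distances $1-K=O(r^{-3/2})$ and $\hat\Gamma=O(r^{-1})$, so the integral converges.
Collecting the terms, we obtain without further approximation
\begin{equation}
\frac{d\hat\rho}{dt}=-i(\hat U\hat\rho-\hat\rho\hat U^\dagger)-j\sigma_C\hat\rho+{\cal R}\hat\rho,
\qquad
\hat U=-i\int d^2r\,[\,j({\bf r})-j+jK(r)]\,\hat\Gamma({\bf r}),
\label{U}
\end{equation}
\[
{\cal R}\hat\rho=\int d^2r\,j({\bf r})\,\hat\Gamma\hat\rho\hat\Gamma^\dagger
-j\int_{q>q_0}\frac{d^2q}{(2\pi)^2}\hat F_\Gamma\hat\rho\hat F_\Gamma^\dagger .
\]

To find $K$ at nuclear distances, use the tabulated integral
\[
\nu\int_0^\infty v^{\nu-1}J_0(xv)\,dv=\left(\frac2x\right)^\nu\frac{\Gamma_E(1+\nu/2)}{\Gamma_E(1-\nu/2)},
\qquad 0<{\rm Re}\,\nu<\frac32 .
\]
The interval $v<1$ contributes $1+\nu\int_0^1v^{\nu-1}(J_0-1)\,dv$.
Subtracting this and letting $\nu\to2i\eta$, we get
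\begin{equation}
K(r)=e^{i\delta(r)}\left\{1+2i\eta\int_0^1v^{2i\eta-1}[J_0(q_0rv)-1]\,dv\right\},
\qquad |K-e^{i\delta}|\le\frac{|\eta|\,q_0^2r^2}{4}.
\label{K2}
\end{equation}
The inequality follows from $|J_0(x)-1|\le x^2/4$.
We call a trap shallow if $q_0r\ll1$ at nuclear distances.
Such a trap multiplies the profile by a pure phase that depends on $W$, as the acceptance does in \cite{HT}.

Now write $\hat\Gamma=\hat\Gamma_s-i\hat\lambda+O(\lambda^2)$, where $\hat\Gamma_s$ has short range.
The Hermitian operator $\hat\lambda$ contains the one-photon dipole and quadrupole tails.
They vary with the azimuth as $e^{\pm i\varphi}$ and $e^{\pm2i\varphi}$, so their integral with $K-1$ vanishes.
To first order in the tails and to all orders in $\eta$,
\begin{equation}
\hat U=-j\hat a+\hat H_b,\qquad
\hat a=i\int d^2r\,K(r)\,\hat\Gamma_s({\bf r}),\qquad
\hat H_b=-\int d^2r\,j({\bf r})\hat\lambda({\bf r}).
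\label{a}
\end{equation}
For neutral particles $K=1$ and $\hat a=2\pi\hat f(0)/k$, in agreement with (\ref{old}).

The term $\hat H_b$ is the interaction with the macroscopic transverse magnetic field of the beam and with the axially asymmetric part of its electric field gradient.
It changes $S_z$ by one or two units.
In a strong holding field along $z$, away from resonances with the bunch frequency, it gives no first-order level shift.

Let us estimate the remaining terms.
For a deuteron and $W=10$ keV we have $q_0=0.031$ fm$^{-1}$, and in a fast proton beam $\sigma_C=7$ mb.
By Parseval's identity, the short-range part of ${\cal R}\hat\rho$ is the integral of $j\hat F_\Gamma\hat\rho\hat F_\Gamma^\dagger/(2\pi)^2$ over $q<q_0$.
Let $I_0$ and $I_1$ be the integrals of the norms of the spin-independent and spin-dependent parts of $\hat\Gamma_s$.
Apart from a multiple of $\hat\rho$, this term has trace norm at most $jq_0^2I_1(2I_0+I_1)/4\pi$.
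For $I_0\approx40$ mb it is about $6\times10^{-4}$ of the spin-dependent scale $jI_1$.

The leading tail is $\lambda\sim\epsilon/r$, with $\epsilon=2e\mu_d=1.3\times10^{-3}$ fm.
Its interference with the spin-independent profile vanishes on azimuthal integration, and that with the spin-dependent one has relative order $\epsilon q_0$.
Terms of order $\lambda^2$ describe spin flips with a cross-section of order $2\pi\epsilon^2\ln(R_b/1\,{\rm fm})$, where $R_b$ is the beam radius.
This is a few $\mu$b, against losses of about 80 mb.

From now on we consider a shallow trap and omit these small terms.
Apart from known fields, the spin wave function then obeys
\begin{equation}
\frac{d\psi}{d\Phi}=\left(i\hat a-\frac{\sigma_C}{2}\right)\psi,\qquad \Phi=\int j\,dt .
\label{Sch}
\end{equation}
Here $\Phi$ is the fluence and $\|\psi\|^2$ is the survival probability.

\section{Rotation of the spin of a trapped proton}

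Let the beam have longitudinal polarization $p$.
Then $\hat a$ is a constant plus $a_Lp\,\hat\sigma_z$, and the spin turns about $z$ by the angle $\vartheta=-2p\Phi\,{\rm Re}\,a_L$.

Suppose that the hadronic part $a_L^h$ has a profile proportional to $\exp(-r^2/2b)$.
The mean of $r^{2i\eta}$ over this profile is $(2b)^{i\eta}\Gamma_E(1+i\eta)$.
Hence (\ref{K2}), (\ref{a}) give the hadronic rotation angle
\begin{equation}
\vartheta^h=-2p\Phi\,{\rm Re}\left[\Gamma_E(1-i\eta)\left(\frac{q_0^2b}{2}\right)^{i\eta}a_L^h\right].
\end{equation}
For $W=10$ keV and $b=12$ GeV$^{-2}$ the factor multiplying $a_L^h$ is close to $e^{-0.062i}$.
Thus 6\% of the imaginary part appears as rotation.
To first order in $\eta$ this is the Bethe phase \cite{Bethe} at a momentum transfer fixed by the trap.

There is also a magnetic term, known from the one-photon helicity amplitudes \cite{BGL}.
A beam particle with longitudinal moment $\mu_b$ produces a field with $\int B_z\,dt\,d^2r=4\pi\mu_b/\gamma\beta$.
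In the Born approximation this adds $4\pi\mu_p\mu_b/\gamma\beta$ to $a_L$, or $(0.079/\gamma\beta)$ mb for two protons.

\section{Oscillation of the spin of a trapped deuteron}

For an unpolarized beam $\hat a$ is a constant plus $a_T\hat S_z^2$.
The oscillation frequency, expressed through the level energies $E_m$, is
\begin{equation}
\frac12(E_{+1}+E_{-1})-E_0=-j\,{\rm Re}\,a_T .
\end{equation}
Zeeman shifts cancel in this combination.

Consider first the quadrupole moment $eQ$ of a nucleus with any $S\ge1$.
Its energy is $\frac16\hat Q_{ik}\partial_i\partial_kV$.
The potential $V$ of a beam particle, integrated over time, has the Fourier transform $4\pi Z_be/\beta q^2$.
The transform of the eikonal phase is therefore $(2\pi Z_be/3\beta)\,\hat Q_{ik}q_iq_k/q^2$, times form factors equal to one at $q=0$.

The axially symmetric part of this phase belongs to $\hat\Gamma_s$.
Its integral over ${\bf r}$ is the azimuthal mean of the transform at $q\to0$.
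In that mean $\hat Q_{ik}q_iq_k/q^2$ becomes $-\hat Q_{zz}/2$, where $\hat Q_{zz}=eQ[3\hat S_z^2-S(S+1)]/[S(2S-1)]$.
As a result, to first order in $\alpha$,
\begin{equation}
\hat a_Q=-\frac{\pi Z_b\alpha Q}{\beta S(2S-1)}\left[\hat S_z^2-\frac{S(S+1)}3\right].
\label{aQ}
\end{equation}
For a screened potential the limit $q\to0$ gives zero, so this term is absent from refraction in neutral matter.
In a charged beam it has the spin structure and the flux dependence of the nuclear effect, whatever the beam profile.

Let us now include the strong interaction with a proton beam.
As in \cite{B02}, the nucleon profiles $\Gamma_p$ and $\Gamma_n$ are taken to be spin independent.
Let ${\bf s}$ be the transverse separation of the nucleons, and ${\bf y}={\bf r}+{\bf s}/2$ that of the two charges.
In the state $m$,
\[
{\cal S}_m({\bf r})=\left\langle C(y)[1-\Gamma_p({\bf y})][1-\Gamma_n({\bf y}-{\bf s})]\right\rangle_m .
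\]
With radial functions normalized by $\int(u^2+w^2)\,dR=1$, the densities for $m=\pm1$ and $m=0$ differ by
\begin{equation}
\frac{3g(R)}{2\pi R^2}P_2(\cos\theta_R),\qquad g=\frac{uw}{\sqrt2}-\frac{w^2}{4}.
\label{dens}
\end{equation}
Denote the integral of (\ref{dens}) along $z$ by $\tau(s)$.

The term of ${\cal S}_m$ without nuclear profiles gives (\ref{aQ}) to first order in $\eta$.
In the other terms we use $K(r)C(y)/C(r)=e^{i\delta(y)}$, which holds in a shallow trap.
Scattering on the proton alone does not depend on $m$.
Hence
\begin{equation}
a_T=-\pi\eta Q+i\int d^2s\,\tau(s)\int d^2y\,e^{i\delta(y)}[1-\Gamma_p({\bf y})]\,\Gamma_n({\bf y}-{\bf s}).
\label{aT}
\end{equation}

To compare with \cite{B02}, take the range of nuclear forces to be small against the deuteron size.
From (\ref{dens}) and $\int_{-1}^1P_2(x)\ln(1-x^2)\,dx=-2/3$ we find
\[
\tau(0)=\frac{3G}{\pi},\qquad \int\tau\,d^2s=0,\qquad \int\tau\ln s\,d^2s=-J,
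\]
where $G=\int g\,dR/R^2$ and $J=\int g\,dR$.
Put $a_{p,n}=i\int\Gamma_{p,n}\,d^2y$, and let $\delta_N$ be the mean of $\delta$ over $\Gamma_p$.
To first order in $\eta$,
\begin{equation}
a_T=\frac{3i}{\pi}G\,a_pa_n(1+i\delta_N)-2i\eta Ja_n-\pi\eta Q .
\end{equation}
For $a_p=a_n=(i+\rho_N)\sigma_N/2$ and real $\delta_N$ this becomes
\begin{equation}
{\rm Re}\,a_T=-\frac{3G\sigma_N^2}{2\pi}\rho_N
+\frac{3G\sigma_N^2}{4\pi}(1-\rho_N^2)\delta_N+\eta J\sigma_N-\pi\eta Q .
\label{ReaT}
\end{equation}
Only the first term has a counterpart in \cite{B02}.

As an illustration take $\sigma_N=40$ mb, $\rho_N=0.1$, $G=0.05$ fm$^{-2}$, $J=0.14$, $Q=0.286$ fm$^2$ and $\delta_N=\delta(1\,{\rm fm})=-0.052$.
The four terms are then $-0.38$, $-0.10$, $+0.04$ and $-0.07$ mb.
The additional terms change the frequency by a third, and they dominate where $\rho_N$ passes through zero.
A precise analysis should use (\ref{aT}), which keeps the finite range.

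\section{Limiting accuracy of measurement of the amplitude}

Let us write the operator in (\ref{Sch}) as
\begin{equation}
\hat a+\frac{i\sigma_C}{2}=\hat a_0+\theta\hat D+\theta_0,\qquad
\hat\Sigma=-i(\hat a_0-\hat a_0^\dagger)>0 .
\end{equation}
Here $\hat a_0$ is a known reference value, and $\hat\Sigma$ is the operator of the loss cross-section.
The complex number $\theta$ is to be measured, and $\theta_0$ is an unknown complex spin-independent correction.
The matrix $\hat D$ is arbitrary but not a multiple of unity.
It may be $\hat\sigma_z$, $\hat S_z^2$, or any of the P- and T-odd spin structures listed in \cite{B02}.
Define
\begin{equation}
\kappa=\min_{c}\left\|\hat\Sigma^{-1/2}(\hat D-c)\right\|,
\label{kappa}
\end{equation}
where $c$ is complex and the norm is the largest singular value.
Put $\hat D_c=\hat D-c$ at the minimum.

We admit any number of nuclei and auxiliary systems, any entangled states, and any intermediate operations, measurements and feedback.
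The loss of a nucleus may be registered, but the collision products and the outgoing beam are not analysed.
The integrated luminosity $L$ is the mean fluence received by the nuclei while they survive, summed over the nuclei.
Let $e_R$ and $e_I$ be estimates of ${\rm Re}\,\theta$ and ${\rm Im}\,\theta$ that are unbiased to first order in $\theta$ and $\theta_0$.
Their root-mean-square errors at $\theta=\theta_0=0$ are $\Delta_R$ and $\Delta_I$.

To bound the errors we use the purification method \cite{FI}.
The estimates are unbiased in particular along $\theta_0=-c\theta$, so we restrict attention to this family.
Divide the experiment into exposures of one nucleus to a small fluence $\phi$, separated by operations independent of $\theta$.
By adding recording systems, these operations can be made unitary.

An exposure is an isometry $\hat T=(\hat V_0,\hat V_1)$.
Its first component $\hat V_0=\exp[i\phi(\hat a_0+\theta\hat D_c)]$ describes survival.
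The second sends the spin state to a fresh unobserved system, and may be any operator with
\begin{equation}
\hat V_1^\dagger\hat V_1=1-\hat V_0^\dagger\hat V_0 .
\label{unit}
\end{equation}
Its choice has no effect on observable probabilities.
At $\theta=0$ the right side is $\phi\hat\Sigma+O(\phi^2)$, so $\hat V_1$ is invertible.

Denote the coefficient of $\theta$ by a dot, and choose
\[
\dot V_1=-(\hat V_1^\dagger)^{-1}\hat V_0^\dagger\dot V_0 .
\]
Then $\hat V_1+\theta\dot V_1$ satisfies (\ref{unit}) to first order for complex $\theta$.
By invertibility, a correction of order $|\theta|^2$ makes the equality exact.
Since $\dot V_0=i\phi\hat D_c+O(\phi^2)$, we have
\begin{equation}
\hat T^\dagger\dot T=0,\qquad
\dot T^\dagger\dot T=\phi\,\hat D_c^\dagger\hat\Sigma^{-1}\hat D_c+O(\phi^2)\le\phi\kappa^2+O(\phi^2).
\label{TT}
\end{equation}

The final state of all systems is $\Psi+\theta\dot\Psi+O(|\theta|^2)$, where $\dot\Psi$ is a sum with one term for each exposure.
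Any two terms are orthogonal, because their scalar product contains $\hat T^\dagger\dot T$ of the later exposure.
The squared norm of a term is at most $\phi\kappa^2+O(\phi^2)$ times the probability that the nucleus is present and exposed at that step.
Summing and letting $\phi\to0$, we obtain
\begin{equation}
\|\dot\Psi\|^2\le\kappa^2L .
\label{norm}
\end{equation}

Let the positive operators $\hat E_x$, with $\sum_x\hat E_x=1$, describe the final measurement.
The probability of outcome $x$ changes by $2\,{\rm Re}\,(\theta h_x)$, where $h_x=\langle\Psi|\hat E_x|\dot\Psi\rangle$.
Absence of bias requires
\[
{\rm Re}\sum_xe_R(x)h_x={\rm Re}\sum_xie_I(x)h_x=\frac12 .
\]
Put $\Lambda=\Delta_R^{-2}+\Delta_I^{-2}$ and $f=e_R/\Delta_R^2+ie_I/\Delta_I^2$.
Then ${\rm Re}\sum_xf(x)h_x=\Lambda/2$, and the mean of $|f|^2$ is $\Lambda$.
Also $|h_x|^2\le\langle\Psi|\hat E_x|\Psi\rangle\langle\dot\Psi|\hat E_x|\dot\Psi\rangle$.
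The Schwarz inequality therefore gives $\Lambda^2/4\le\Lambda\|\dot\Psi\|^2$.
With (\ref{norm}), every experiment of the admitted class obeys
\begin{equation}
\frac1{\Delta_R^2}+\frac1{\Delta_I^2}\le4\kappa^2L .
\label{limit}
\end{equation}
If only one part of $\theta$ is estimated, the other term is omitted.

Suppose that $\hat D$ and $\hat\Sigma$ are diagonal, with real eigenvalues $d_m$ and $\sigma_m$.
Then $c$ may be taken real, and $\kappa$ is the least number for which the intervals $|c-d_m|\le\kappa\sqrt{\sigma_m}$ have a common point.
It suffices that they meet in pairs, so
\begin{equation}
\kappa=\max_{m,m'}\frac{|d_m-d_{m'}|}{\sqrt{\sigma_m}+\sqrt{\sigma_{m'}}}.
\end{equation}
For two levels and a pure phase this agrees with the bound for a lossy interferometer \cite{KD}.
For the deuteron, the error of ${\rm Re}\,a_T$ is at least
\begin{equation}
\frac{\sqrt{\sigma_0}+\sqrt{\sigma_1}}{2\sqrt L}\approx\sqrt{\frac{\sigma}{L}},
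\label{dlimit}
\end{equation}
where $\sigma$ is the mean loss cross-section.

\section{Possibility of reaching the limiting accuracy with one nucleus and one auxiliary spin}

Consider first the free oscillation proposed in \cite{B02}, with $\hat\Sigma=\sigma$ and $d_m=\pm1$, so that $\kappa^2=1/\sigma$.
A nucleus survives the fluence $\Phi=x/\sigma$ with probability $e^{-x}$ and acquires the relative phase $2\Phi\,{\rm Re}\,\theta$.
It contributes at most $4\Phi^2e^{-x}$ to $\Delta_R^{-2}$, and $(1-e^{-x})/\sigma$ to $L$.
The fraction of the limit obtained is
\begin{equation}
\frac{x^2}{e^x-1}<0.65,
\label{free}
\end{equation}
as for a photon in a multipass interferometer \cite{Birchall}.
A short exposure builds up little signal, while a long one usually loses it.

The remedy is to store the signal in a spin-$1/2$ memory outside the beam, and to lend each nucleus a fixed part of it.
The idea is related to the gradual exchange between interferometer arms in \cite{KK} and to the amortized Fisher information of \cite{KW}.
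It needs no spatial superposition of the nucleus.

We first choose the state of the nucleus.
Consider the unit vectors in the eigenspace of $\hat D_c^\dagger\hat\Sigma^{-1}\hat D_c$ with the largest eigenvalue $\kappa^2$.
By the Toeplitz-Hausdorff theorem, the values of $\langle\hat\Sigma^{-1}\hat D_c\rangle$ on them form a compact convex set.
If this set missed zero, there would be a complex $\omega$ with ${\rm Re}\,[\omega^*\langle\hat\Sigma^{-1}\hat D_c\rangle]>0$ on the whole eigenspace.
By first-order perturbation theory, a small shift of $c$ in the direction $\omega$ would lower the largest eigenvalue, contrary to (\ref{kappa}).
(This is the orthogonality criterion of \cite{Bhatia}.)

Hence the eigenspace contains a unit vector $\psi$ for which $\chi=i\hat\Sigma^{-1}\hat D_c\psi$ satisfies
\begin{equation}
\langle\psi|\chi\rangle=0,\qquad
\langle\chi|\hat\Sigma|\chi\rangle=\langle\chi|i\hat D_c|\psi\rangle=\kappa^2 .
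\label{chi}
\end{equation}
Put $Y=\|\chi\|^2$.
All states below are written to first order in $\theta$.

The memory is kept in the state $|0\rangle+\theta\sqrt X\,|1\rangle$, where $X$ is a known number, initially zero.
When $X\ge Y$, a cycle consists of three steps.

1. Prepare the nucleus in the state $\psi$.
Apply a unitary operation that leaves $\psi|0\rangle$ unchanged and maps
\[
\sqrt X\,\psi|1\rangle\ \to\ \chi|0\rangle+\sqrt{X-Y}\,\psi|1\rangle .
\]
It exists because both vectors have the same norm and are orthogonal to $\psi|0\rangle$.
It does not depend on $\theta$.
The result is the product $(\psi+\theta\chi)(|0\rangle+\theta\sqrt{X-Y}\,|1\rangle)$.

2. Expose the nucleus to the fluence $\phi$, and check whether it is present without measuring its spin.
If it is lost, replace it; the memory is left with $X-Y$.
If it survives, its normalized state does not depend on $\theta_0$, and may be computed with $\theta_0=-c\theta$.
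This state is proportional to $\psi'+\theta\chi'$, where $\psi'=\hat V_0\psi$ and $\chi'=\hat V_0\chi+\dot V_0\psi$.
At the reference point the survival probability is $P=\|\psi'\|^2$.

3. If the nucleus survives, return its signal to the memory by the inverse of an operation of the type used in step 1.
The memory then has $X-Y+Y'$, where $Y'=\|\chi'_\perp\|^2/P$ and $\chi'_\perp$ is the part of $\chi'$ orthogonal to $\psi'$.

Since $\langle\psi'|\chi'\rangle=O(\phi)$, the mean increase of $X$ in a cycle is, by (\ref{chi}),
\begin{equation}
PY'-Y=\phi\left[2\,{\rm Re}\langle\chi|i\hat D_c|\psi\rangle-\langle\chi|\hat\Sigma|\chi\rangle\right]+O(\phi^2)
=\phi\kappa^2+O(\phi^2).
\label{gain}
\end{equation}
Fix $\phi$ small enough for this to be positive.

When $X<Y$, omit step 1.
Such a cycle never decreases $X$, and with probability $P$ it adds a fixed amount.
For small $\phi$ this amount is positive, because $\hat D_c\psi$ is not parallel to $\psi$; otherwise (\ref{chi}) would force $\kappa=0$.
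Each stay below $Y$ therefore has bounded mean duration.
Above $Y$, the variable $X$ performs a random walk with independent bounded steps of positive mean.
The probability that it never falls below its starting value is a positive constant.
Consequently the mean total number of cycles without step 1 is finite, however long the run.

After $n$ cycles we thus have $L\le n\phi$, while the mean of $X$ satisfies
\begin{equation}
\bar X\ge n\,[\phi\kappa^2+O(\phi^2)]-{\rm const},
\label{Xbar}
\end{equation}
with a constant independent of $n$.

Finally, measure the Pauli operator $\hat\sigma_x$ of the memory with probability $\xi$, and $\hat\sigma_y$ otherwise.
The outcome $o=\pm1$ has mean $2\sqrt X\,{\rm Re}\,\theta$ or $2\sqrt X\,{\rm Im}\,\theta$, respectively.
In the first case put $e_R=o\sqrt X/(2\xi\bar X)$ and $e_I=0$.
In the second put $e_R=0$ and $e_I=o\sqrt X/[2(1-\xi)\bar X]$.
The conditional means vanish at $\theta=0$, so the dependence of the distribution of $X$ on $\theta$ and $\theta_0$ affects the mean estimates only in second order.
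The estimates are therefore unbiased to first order, and
\begin{equation}
\Delta_R^{-2}=4\xi\bar X,\qquad \Delta_I^{-2}=4(1-\xi)\bar X .
\end{equation}

Let $n\to\infty$ and then $\phi\to0$ in (\ref{Xbar}).
{\bf Every point of the boundary (\ref{limit}) is approached, for any spin and any $\hat D$ and $\hat\Sigma$.}
In particular, the real part can be measured exactly as accurately as the imaginary part.
As usual in local estimation, runs with $|\theta|^2X\ll1$ are to be repeated and averaged, which leaves the information per unit luminosity unchanged.

Let us compare this limit with an ideal counting experiment in the interference region, without analysis of final spins.
For $a=i\sigma/2\pm\theta$ and to leading order in $\eta$, the cross-section is $d\sigma/dq^2=|a-4\pi\eta/q^2|^2/4\pi$.
Poisson statistics gives
\begin{equation}
\Delta_R^{-2}=\frac L\pi\int_0^\infty\frac{dq^2}{1+(\sigma q^2/8\pi\eta)^2}=\frac{4\pi|\eta|L}{\sigma}.
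\end{equation}
The trap gives $4L/(\sigma+\sigma_C)$.
For equal accuracy it needs less luminosity by the factor $\sigma/[\pi|\eta|(\sigma+\sigma_C)]$.
For deuterons at $W=10$ keV in a proton beam this is about 40; free oscillation at the best exposure gives about 26.

The example in \cite{B02} corresponds to $\Phi=10^{26}$ cm$^{-2}$.
For bare deuterons with total losses of 80 mb, $x=8$ and the fraction (\ref{free}) is $0.02$.
The optimal scheme thus needs almost 50 times less luminosity than that working point.
For atoms, ionization has a cross-section of order $10^{-19}$ cm$^2$ \cite{Inokuti}.
If ionized atoms are lost, essentially none survives this fluence, and by (\ref{dlimit}) any scheme needs $10^6$ times more luminosity than with bare nuclei.

By (\ref{dlimit}), an error of $0.01$ mb in ${\rm Re}\,a_T$ requires $L=8\times10^{32}$ cm$^{-2}$.
This corresponds to $10^6$ nuclei kept for ten days at $j=10^{21}$ cm$^{-2}$s$^{-1}$.

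\section{Conclusion}

A trapped spin measures the finite amplitude (\ref{a}).
It differs from the hadronic forward amplitude by a Coulomb phase set by the trap depth and by local electromagnetic terms.
For the deuteron, (\ref{ReaT}) shows that these must be included before the oscillation frequency is interpreted.

For the evolution (\ref{Sch}), the attainable errors of the real and imaginary parts are given exactly by (\ref{kappa}), (\ref{limit}).
Neither squeezed states of many nuclei nor error correction is needed to reach this boundary.
The proof uses only the form of (\ref{Sch}), so it also applies to the spin of a stored beam crossing a target whenever that spin obeys the same equation.
At equal luminosity and equal losses, neither arrangement has a statistical advantage over the other.

These results are not the design of an apparatus.
Confinement against the space charge of the beam, cooling that preserves the spin, and accurate two-spin operations have been assumed.
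Their imperfections can only increase the errors above the limit (\ref{limit}).

\begin{thebibliography}{99}

\bibitem{Bethe} H.A. Bethe, Ann. Phys. (N.Y.) {\bf 3} (1958) 190; G.B. West and D.R. Yennie, Phys. Rev. {\bf 172} (1968) 1413.

\bibitem{BP} V.G. Baryshevsky and M.I. Podgoretsky, Zh. Eksp. Teor. Fiz. {\bf 47} (1964) 1050.

\bibitem{B92} V.G. Baryshevsky, Phys. Lett. A {\bf 171} (1992) 431; J. Phys. G {\bf 19} (1993) 273.

\bibitem{B26} V.G. Baryshevsky, arXiv:2602.16470.

\bibitem{B02} V.G. Baryshevsky, arXiv:hep-ph/0201202.

\bibitem{HT} J.T. Holdeman and R.M. Thaler, Phys. Rev. {\bf 139} (1965) B1186; M.D. Cooper and M.B. Johnson, Nucl. Phys. A {\bf 260} (1976) 352.

\bibitem{NP} N.N. Nikolaev and F.F. Pavlov, arXiv:hep-ph/0512051.

\bibitem{BS} V.G. Baryshevsky and A.R. Shyrvel, arXiv:1101.2408.

\bibitem{FV} V. Franco and G.K. Varma, Phys. Rev. C {\bf 12} (1975) 225.

\bibitem{BR} V.G. Baryshevsky and A. Rouba, arXiv:0706.3808.

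\bibitem{FI} A. Fujiwara and H. Imai, J. Phys. A {\bf 41} (2008) 255304; B.M. Escher, R.L. de Matos Filho and L. Davidovich, Nature Phys. {\bf 7} (2011) 406; R. Demkowicz-Dobrza\'nski, J. Czajkowski and P. Sekatski, Phys. Rev. X {\bf 7} (2017) 041009.

\bibitem{ZJ} S. Zhou and L. Jiang, PRX Quantum {\bf 2} (2021) 010343.

\bibitem{Birchall} P.M. Birchall, J.L. O'Brien, J.C.F. Matthews and H. Cable, Phys. Rev. A {\bf 96} (2017) 062109; C.F. Wildfeuer, arXiv:2608.25534.

\bibitem{KK} S.A. Koppell and M.A. Kasevich, arXiv:2203.10137.

\bibitem{Crowley} P.J.D. Crowley, A. Datta, M. Barbieri and I.A. Walmsley, arXiv:1206.0043.

\bibitem{ARG} M. Arieli, A. Retzker and T. Gefen, arXiv:2603.11807.

\bibitem{BGL} N.H. Buttimore, E. Gotsman and E. Leader, Phys. Rev. D {\bf 18} (1978) 694.

\bibitem{KD} J. Ko{\l}ody\'nski and R. Demkowicz-Dobrza\'nski, Phys. Rev. A {\bf 82} (2010) 053804; S. Knysh, V.N. Smelyanskiy and G.A. Durkin, Phys. Rev. A {\bf 83} (2011) 021804.

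\bibitem{KW} V. Katariya and M.M. Wilde, Quantum Inf. Process. {\bf 20} (2021) 78.

\bibitem{Bhatia} R. Bhatia and P. \v{S}emrl, Linear Algebra Appl. {\bf 287} (1999) 77.

\bibitem{Inokuti} M. Inokuti, Rev. Mod. Phys. {\bf 43} (1971) 297.

\end{thebibliography}
\end{document}
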